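# A short proof of Weyl's theorem for all sub-Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two conformal sub-Riemannian metrics with the same unparametrized geodesics, on a connected manifold of dimension at least two, are constant multiples of each other. This was conjectured by Jean, Maslovskaya and Zelenko, who proved it under hypotheses on complex abnormal extremals. Our proof needs no such hypotheses, works in the smooth category, and is self-contained. It applies the first variation formula at both ends of a geodesic and then equates mixed derivatives.

## 1. Introduction

Let $M$ be a connected smooth manifold of dimension $n$, and let $D\subset TM$ be a smooth bracket generating distribution of rank $m$. A sub-Riemannian metric $g$ is a smooth inner product on $D$. Its *geodesics* are the projections of its Pontryagin extremals, normal or abnormal; we recall the equations in Section 2.

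Two metrics on $D$ are *projectively equivalent* if they have locally the same geodesics up to reparametrization. The metric $g$ is *Weyl projectively rigid* if every metric that is both conformal and projectively equivalent to $g$ is a constant multiple of $g$. On a line, all metrics are conformal and projectively equivalent, so the question concerns $n\ge2$.

### Previous results

Weyl [W] proved that Riemannian metrics have this rigidity property. Zelenko [Z] treated contact and even-contact distributions. Jean, Maslovskaya and Zelenko conjectured in [JMZ1, Introduction] that the property always holds. In [JMZ2] they proved it in the following cases (we use the numbering of the January 2020 arXiv version).

* The structure is real analytic, and no nonconstant fiberwise polynomial on the complexified cotangent bundle has an open piece of its zero set foliated by normal extremals whose projections are also abnormal (Theorem 3.2).
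* The structure is real analytic, and either it has no large families of complex geodesics that are both normal and abnormal (Theorem 1.11), or all its complex abnormal extremals have minimal order (Theorem 1.14).
* The structure is smooth, and its nilpotent approximations on an open dense set satisfy the corresponding conditions (Theorems 1.10 and 1.13).

Their proof starts from an orbital diffeomorphism between the two Hamiltonian flows, constructed in [JMZ1] using Jacobi curves. They prolong its equations to an infinite algebraic system, show by complexification and divisibility that the solution is polynomial, and conclude by a computation in the nilpotent approximation.

Recently Sinkule and Zelenko [SZ, Corollary 1.13] removed the extra hypotheses for distributions of step 2. They deduce this from a classification of projectively equivalent pairs in step 2, which rests on the same algebraic system. To our knowledge, the conjecture has remained open in higher step.

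### What is new

**Theorem.** *Let $D$ be a smooth bracket generating distribution on a connected manifold $M$ of dimension $n\ge2$. Let $g$ be a smooth metric on $D$ and $\alpha:M\to(0,\infty)$ a smooth function. Suppose that each point of $M$ has a neighborhood in which every normal geodesic of $g$ is, up to reparametrization, a geodesic (normal or abnormal) of $\alpha^2g$. Then $\alpha$ is constant.*

*In particular, every sub-Riemannian metric on $M$ is Weyl projectively rigid.*

This proves the conjecture, and so contains all the Weyl type theorems listed above. If the metrics are assumed equivalent only near one point, the Theorem applies to a connected neighborhood of that point.

The idea is as follows. Take a smooth family of common geodesics whose endpoints $x$ and $y$ vary freely, and let $L_1(x,y)$ and $L_\alpha(x,y)$ be their lengths in the two metrics. A horizontal derivative of $L_\alpha$ in $x$ is $\alpha(x)$ times that of $L_1$. A horizontal derivative in $y$ is $\alpha(y)$ times that of $L_1$. Equality of mixed derivatives then forces $\alpha(x)=\alpha(y)$.

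The proof quotes no theorem of sub-Riemannian geometry. It uses the constant rank and inverse function theorems and the elementary properties of Hamiltonian flows.

## 2. The geodesic equations

The argument is local, so we work in a coordinate domain with a $g$-orthonormal frame $X_1,\dots,X_m$ of $D$. Covectors are row vectors, and $X_i'$ is the Jacobian matrix of $X_i$. A horizontal curve satisfies

$$
\dot\gamma=\sum_i u_iX_i(\gamma),\qquad u(t)\in\mathbb R^m, \tag{1}
$$

and its $g$-speed is the Euclidean norm $|u|$. The Hamiltonian of $g$ is

$$
h(q,p)=\tfrac12\sum_i\bigl(pX_i(q)\bigr)^2 .
$$

Let $a$ be a smooth positive function; we will use $a=1$ and $a=\alpha$. The *normal geodesics* of $a^2g$ are the projections of the trajectories of the Hamiltonian $h/a^2$ on its positive level sets. The *abnormal geodesics* are the horizontal curves that admit a nowhere zero Lipschitz covector $\mu(t)$ with

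$$
\mu X_i(\gamma)=0\quad(1\le i\le m),\qquad \dot\mu=-\sum_iu_i\,\mu X_i'(\gamma).
$$

The two cases can be written together. *If a smooth horizontal curve with nowhere zero velocity is, up to reparametrization, a geodesic of $a^2g$, then there are $\nu\in\{0,1\}$ and a nowhere zero covector $\mu(t)$ such that*

$$
\mu X_i(\gamma)=\nu\,a(\gamma)\frac{u_i}{|u|},\qquad
\dot\mu=-\sum_iu_i\,\mu X_i'(\gamma)+\nu\,|u|\,da . \tag{2}
$$

Indeed, the abnormal case is $\nu=0$. In the normal case, Hamilton's equations on the level $h/a^2=c^2/2$, with $c>0$, give

$$
u_i=\frac{pX_i}{a^2},\qquad |u|=\frac ca,\qquad \dot p=-\sum_iu_i\,pX_i'+c\,|u|\,da .
$$

So (2) holds with $\nu=1$ and $\mu=p/c$. Finally, (2) is preserved by a change of parameter, provided that $\mu$ is replaced by $-\mu$ when the orientation is reversed.

For $p\in T_x^*M$, let $\exp_x(p)$ be the projection to $M$ of the image of $(x,p)$ under the time-one flow of $h$. This smooth map is defined on an open neighborhood of $0$ in $T_x^*M$. Since $h$ is quadratic in $p$, the trajectory starting at $(x,p)$ projects to the curve $t\mapsto\exp_x(tp)$. Along this curve $|u|$ is constant, and

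$$
u_i(0)=pX_i(x). \tag{3}
$$

## 3. Two lemmas

The first lemma provides geodesics whose endpoints can be moved freely.

**Lemma 1.** *For every $x$, the covectors at which $\exp_x$ has rank $n$ are dense in the domain of $\exp_x$.*

*Proof.* Take a nonempty open subset of the domain, and a point of it where the rank of $\exp_x$ is largest. The rank is constant, say equal to $r$, near this point. By the constant rank theorem, $\exp_x$ maps a small open neighborhood $O$ of the point onto an embedded $r$-dimensional submanifold $S\subset M$. We must show that $r=n$.

Let $\Lambda\subset T^*M$ be the image of $O$ under the time-one flow of $h$. It projects onto $S$. It is Lagrangian, because $O$ is open in a cotangent fiber and the flow is symplectic.

Let $f$ be any smooth function on $M$ that vanishes on $S$, and put

$$
F(q,p)=f(q),\qquad G(q,p)=\sum_i\bigl(pX_i(q)\bigr)\,(X_if)(q).
$$

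Then $F=0$ on $\Lambda$. We also have $G=0$ on $\Lambda$, because $G$ is the derivative of $F$ along the flow of $h$, and for $p\in O$ we have $f(\exp_x(tp))=0$ for all $t$ near $1$.

Since $F$ vanishes on the Lagrangian submanifold $\Lambda$, its Hamiltonian vector field $(\dot q,\dot p)=(0,-df)$ is tangent to $\Lambda$. Differentiating $G$ along this field gives

$$
\sum_i(X_if)^2=0\quad\text{on }S.
$$

As $f$ was arbitrary, every $X_i$ is tangent to $S$ at every point of $S$. Hence so are all iterated brackets of the $X_i$. These span $TM$, so $r=n$. ∎

The second lemma is the first variation formula. For a function of $(x,y)\in M\times M$, we write $X_i^x$ and $X_i^y$ for the field $X_i$ acting on the first and the second variable.

**Lemma 2.** *Let $A,B\subset M$ be open. For $(x,y)\in A\times B$, let $\gamma_{xy}:[0,1]\to M$ be a horizontal curve from $x$ to $y$ with nowhere zero velocity, smooth in $(x,y,t)$. Suppose that each $\gamma_{xy}$ is, up to reparametrization, a geodesic of $a^2g$. Then its length*

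$$
L_a(x,y)=\int_0^1a(\gamma_{xy})\,|u|\,dt,
$$

*where $u=u_{xy}$ is given by (1), is smooth and satisfies*

$$
X_i^xL_a=-a(x)\frac{u_i(0)}{|u(0)|},\qquad
X_i^yL_a=a(y)\frac{u_i(1)}{|u(1)|}. \tag{4}
$$

*Proof.* The function $u$ is smooth in $(x,y,t)$ and nowhere zero, so $L_a$ is smooth. Fix $(x,y)$, and choose $\nu$ and $\mu$ as in (2) for the single curve $\gamma=\gamma_{xy}$.

Let $\delta$ denote differentiation with respect to $(x,y)$ in a direction $(v,w)\in T_xM\times T_yM$. Then $\delta\gamma(0)=v$ and $\delta\gamma(1)=w$, and (1) gives

$$
\frac d{dt}\delta\gamma=\sum_i\delta u_i\,X_i(\gamma)+\sum_iu_i\,X_i'(\gamma)\,\delta\gamma .
$$

Combining this with (2), we get

$$
\frac d{dt}(\mu\,\delta\gamma)
=\nu\Bigl(|u|\,da(\delta\gamma)+a(\gamma)\sum_i\frac{u_i\,\delta u_i}{|u|}\Bigr)
=\nu\,\delta\bigl(a(\gamma)|u|\bigr).
$$

Integration over $[0,1]$ yields

$$
\mu(1)\,w-\mu(0)\,v=\nu\;dL_a(v,w)\qquad\text{for all }v,w .
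$$

Since $\mu(1)\neq0$, the case $\nu=0$ is impossible, so $\nu=1$. Now take $(v,w)=(X_i(x),0)$ and $(v,w)=(0,X_i(y))$, and use the first equation in (2). ∎

The covector $\mu$ is chosen for one curve at a time. We never need to know how it depends on $(x,y)$, which is why no orbital diffeomorphism has to be constructed.

## 4. Proof of the Theorem

We use two consequences of bracket generation. First, $m\ge2$, because $n\ge2$ and a line field is involutive. Second, a smooth function annihilated by all the $X_i$ on a connected open set is annihilated by their brackets, and so is constant there.

Suppose that $\alpha$ is not constant. Then $d\alpha|_D\ne0$ at some point $x_0$. Replace $M$ by a coordinate neighborhood of $x_0$ that carries an orthonormal frame and in which the hypothesis on geodesics holds.

**Step 1: a family of geodesics.** For $p=d\alpha(x_0)$, formula (3) gives

$$
\frac d{dt}\Big|_{t=0}\alpha\bigl(\exp_{x_0}(tp)\bigr)=\sum_i(X_i\alpha)(x_0)^2>0 .
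$$

So the open set $\{p:\alpha(\exp_{x_0}p)\ne\alpha(x_0)\}$ is nonempty. By Lemma 1 it contains a covector $p_0$ at which $\exp_{x_0}$ has rank $n$. Put $y_0=\exp_{x_0}p_0$.

By the inverse function theorem at $(x_0,p_0)$, the map $(x,p)\mapsto(x,\exp_xp)$ has a smooth local inverse $(x,y)\mapsto(x,P(x,y))$. We take it to be defined on a product $A\times B$ of balls around $x_0$ and $y_0$, so small that

$$
\alpha(x)\ne\alpha(y)\qquad\text{for all }(x,y)\in A\times B. \tag{5}
$$

The curves $\gamma_{xy}(t)=\exp_x(tP(x,y))$ form a smooth family of normal geodesics of $g$ from $x$ to $y$. Their speed is constant, and it is nonzero because $x\neq y$. By hypothesis they are also reparametrized geodesics of $\alpha^2g$.

**Step 2: mixed derivatives.** Lemma 2 applies to this family both with $a=1$ and with $a=\alpha$. Comparing the results, we find

$$
X_i^xL_\alpha=\alpha(x)\,X_i^xL_1,\qquad X_j^yL_\alpha=\alpha(y)\,X_j^yL_1 .
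$$

Apply $X_j^y$ to the first identity and $X_i^x$ to the second, and subtract. The two operators act on different variables, so they commute, and we obtain

$$
\bigl(\alpha(x)-\alpha(y)\bigr)\,X_j^yX_i^xL_1=0\qquad(1\le i,j\le m). \tag{6}
$$

By (5), the function $y\mapsto (X_i^xL_1)(x_0,y)$ is annihilated by every $X_j$, so it is constant on $B$. By (4), this means that the initial direction $u(0)/|u(0)|$ of $\gamma_{x_0y}$ does not depend on $y\in B$.

But as $y$ runs over $B$, the covector $P(x_0,y)$ fills an open subset of $T_{x_0}^*M$. By (3), $u(0)$ then fills a nonempty open subset of $\mathbb R^m$. Since $m\ge2$, such a set is not contained in a ray. This contradiction proves the Theorem. ∎

## 5. Consequences for projective rigidity

A metric $g$ is *conformally projectively rigid* if every metric projectively equivalent to it is conformal to it. It is *projectively rigid* if every such metric is a constant multiple of it. The Theorem gives the following at once.

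**Corollary.** *For $n\ge2$, a sub-Riemannian metric is projectively rigid if and only if it is conformally projectively rigid.*

In [JMZ1, Section 1], conformal projective rigidity is established for:

1. every metric on a distribution whose nilpotent approximation admits no product structure at the points of an open dense set, and in particular every metric on a bracket generating distribution of rank 2;
2. a generic smooth metric on any given $(M,D)$;
3. every metric on a generic smooth distribution of rank $m$, where $2\le m<n$, $(m,n)\ne(4,6)$, and $m\ne n-1$ if $n$ is even.

For $n\ge2$, all these metrics are therefore projectively rigid. This recovers Corollaries 1.15, 1.19 and 1.20 of [JMZ2], with no assumption of analyticity or of minimal order.

## 6. Sources of the ideas

The existence of a regular point of the sub-Riemannian exponential map is a theorem of Agrachev [A], building on Rifford and Trélat [RT]. The related density of ample covectors is due to Agrachev, Barilari and Rizzi [ABR]. Agrachev's proof also passes to a point of maximal rank, but it then relies on the existence and compactness of length minimizers. The Lagrangian argument in Lemma 1 avoids minimizers altogether.

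Lemma 2 is the classical first variation formula for a two-point action. Identity (6) was suggested by the method of Matveev and Topalov [MT], who obtain first integrals by comparing the two symplectic forms carried by a common family of trajectories. The mixed derivatives of $L_1$ and $L_\alpha$ represent these two forms.
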